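\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Proximinal subspaces of finite codimension\\ and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Bishop--Phelps theorem, every Banach space has a dense supply of norm-attaining functionals, and so of proximinal hyperplanes. Singer asked what happens in higher codimension. Read answered with a norm on $c_0$ for which no subspace of finite codimension $n\ge2$ is proximinal. The examples published since have also been built on $c_0$, and one would like to know which property of a Banach space is really responsible.

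We show that for separable spaces of nontrivial type it is the failure of the Radon--Nikod\'ym property. If $X$ is separable and fails this property, and $X^{**}/X$ has type $p>1$, then $X$ has an equivalent norm with no proximinal subspace of finite codimension $n>1+p/(p-1)$. In fact almost every functional in every $n$-dimensional subspace of $X^*$ fails to attain its norm. In this class of spaces, the Radon--Nikod\'ym property holds exactly when every equivalent norm has proximinal subspaces of all finite codimensions.

The same method gives a space of type $2$ and cotype $2+\eps$ with no proximinal subspace of finite codimension $n\ge3$. It also gives a counterexample to Singer's original problem, in codimension $2$, which contains neither $c_0$ nor $l^1$.
\end{abstract}

\section{Introduction.}

A subspace $H$ of a Banach space $X$ is \emph{proximinal} if every coset $x+H$ has an element of least norm. Proximinal hyperplanes are plentiful by the Bishop--Phelps theorem \cite{BP}. Singer's question about codimension $2$ is \cite[Problem 2.1]{Si}, and Read's counterexample is \cite{Re}. Rmoutil \cite{Rm} proved that the norm-attaining functionals on Read's space contain no two-dimensional subspace, which answered a question of Godefroy \cite{Go}; see also \cite{BG}.

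The closest earlier work is that of Kadets, L\'opez, Mart\'\i n and Werner \cite{KLMW}, who found such norms on all subspaces of $l^\infty$ containing $c_0$. Mart\'\i n \cite{M1,M2} has given versions in each codimension, and a norm whose norm-attaining functionals contain no nontrivial cone. As far as we know, every published example contains $c_0$. Here we find a different source of examples, which is available in spaces that do not even contain $l^\infty_n$ uniformly.

Scalars are real throughout. A space has \emph{type} $p\in(1,2]$, with constant $\tau$, if $\E\|\sum\eps_iy_i\|\le\tau(\sum\|y_i\|^p)^{1/p}$ for all finite families $(y_i)$, the $\eps_i$ being independent random signs. If $X$ has type $p$, so does $X^{**}/X$. We abbreviate ``Radon--Nikod\'ym property'' to RNP. Our main theorem is the following.

\begin{thm}\label{main}
Let $X$ be a separable Banach space failing the RNP. Suppose that $X^{**}/X$ has type $p>1$, and let $1/p+1/q=1$. Let $n$ be an integer with $n>q+1$; if $X^*$ is separable, $n\ge q+1$ is enough. Then $X$ has an equivalent norm such that, in every $n$-dimensional subspace of $X^*$, the norm-attaining functionals have Lebesgue measure zero. In this norm no subspace of finite codimension $\ge n$ is proximinal.
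\end{thm}

\begin{cor}\label{equiv}
Let $X$ be separable and infinite-dimensional, and suppose that $X$, or merely $X^{**}/X$, has some type $p>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has the RNP.
\item[(b)] In every equivalent norm, $X$ has proximinal subspaces of every finite codimension.
\item[(c)] In every equivalent norm, the set of norm-attaining functionals contains an infinite-dimensional linear subspace.
\end{enumerate}
\end{cor}

The substance of the corollary is that (b) and (c) imply (a). The other direction is a short deduction from a theorem of Ghoussoub and Maurey, which we include for completeness.

For an example, the predual $B$ of the James tree space has separable dual and fails the RNP, and $B^{**}/B$ is a Hilbert space \cite{LS}. So $B$ has an equivalent norm with no proximinal subspace of finite codimension $\ge3$. We also prove:

\begin{thm}\label{ex}
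\begin{enumerate}
\item[(a)] There is a Banach space with separable dual and the point of continuity property which has no proximinal subspace of finite codimension $\ge2$. It contains neither $c_0$ nor $l^1$.
\item[(b)] For every $\eps>0$ there is a separable Banach space of type $2$ and cotype $2+\eps$ which has no proximinal subspace of finite codimension $\ge3$.
\end{enumerate}
Both spaces are infinite-dimensional.
\end{thm}

The \emph{point of continuity property} says that every nonempty bounded set has nonempty relatively weakly open subsets of arbitrarily small diameter. We do not know whether the type hypothesis can be removed from Corollary \ref{equiv}, or whether a space of nontrivial type can fail to have a proximinal subspace of codimension $2$.

The idea is as follows. Failure of the RNP gives a family of points of $X^{**}$ which are far from $X$, although their averages lie in $X$; compare \cite{SSW}. Around each of these points we put a copy of one compact ellipsoid, and we let the size of the copy vary from point to point. A functional can then attain its norm only if it supports two copies of different sizes at once. If this happens in many directions, the centres must have a large finite-dimensional projection, and type allows us to prevent that.

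Adding a \emph{fixed} compact ellipsoid to a unit ball is a device of Debs, Godefroy and Saint Raymond \cite{DGS}; it leaves the set of norm-attaining functionals unchanged. The use of a compact perturbation and of one-sided derivatives follows Read.

We fix some notation. $\Delta=\{0,1\}^\N$ carries the lexicographic order and the coin-tossing measure $m$. For a finite word $\alpha$ of length $|\alpha|$, $\Delta_\alpha$ is the set of sequences beginning with $\alpha$, and $s|k$ is the initial segment of $s$ of length $k$. Hausdorff measure is $\Hm^d$. Given a separable space $X$, we fix finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ with dense union, and write
\[
B_k=\{f\in X^*:\|f\|\le1,\ f|_{F_k}=0\}.
\]
Any sequence $g_k\in B_k$ is weak-* null, and for $z\in X^{**}$,
\begin{equation}\label{dist}
\sup_{f\in B_k}z(f)=\dist(z,F_k)\ \downarrow\ \dist(z,X).
\end{equation}

\section{Convex hulls of balls}

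We begin in $\R^n$, $n\ge2$, with its Euclidean norm.

\begin{lemma}\label{balls}
Let $J\subset\R^n\times[0,1]$ be a nonempty compact set whose projection to $\R^n$ has $\Hm^{n-1}$-measure zero. Put
\[
h(\xi)=\max\{\langle y,\xi\rangle+\lambda|\xi|:(y,\lambda)\in J\}.
\]
Then for almost every $\xi\in\R^n$, all the pairs achieving this maximum have the same $\lambda$.
\end{lemma}

\begin{proof}
By homogeneity it is enough to consider unit vectors $\nu$. The convex function $h$ is differentiable at almost all of them. If $h$ is differentiable at $\nu$ and $(y,\lambda)$ is a maximizer there, then $\xi\mapsto\langle y,\xi\rangle+\lambda|\xi|$ touches $h$ from below at $\nu$. Hence
\begin{equation}\label{grad}
\nabla h(\nu)=y+\lambda\nu,\qquad h(\nu)=\langle\nabla h(\nu),\nu\rangle.
\end{equation}
Fix rationals $a<b$. Let $S$ be the set of unit vectors at which $h$ is differentiable, and which have one maximizer with $\lambda\le a$ and another with $\lambda\ge b$. We must show that $\Hm^{n-1}(S)=0$.

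Take $\nu,\nu'\in S$, and write $t=|\nu-\nu'|^2=2-2\langle\nu,\nu'\rangle$. Let $(z',\mu')$ be a maximizer at $\nu'$ with $\mu'\ge b$. By \eqref{grad},
\[
\langle\nabla h(\nu),\nu\rangle=h(\nu)\ge\langle z',\nu\rangle+\mu'
=\langle\nabla h(\nu'),\nu\rangle+\mu't/2.
\]
Exchanging $\nu$ and $\nu'$ and adding, we get
\[
\langle\nabla h(\nu)-\nabla h(\nu'),\nu-\nu'\rangle\ge bt.
\]
Now let $(y,\lambda)$ and $(y',\lambda')$ be maximizers at $\nu$ and $\nu'$ with $\lambda,\lambda'\le a$. By \eqref{grad} again, the left side equals $\langle y-y',\nu-\nu'\rangle+(\lambda+\lambda')t/2$. Therefore
\[
|y-y'|\ge(b-a)|\nu-\nu'|.
\]
So $S$ is a Lipschitz image of a subset of the projection of $J$.
\end{proof}

\section{A new norm and its derivatives}

In this section $X$ is separable, $\mu$ is a probability measure, and $U:L_1(\mu)\to X$ is a bounded operator. Recall that $U$ is \emph{representable} if $U\varphi=\int\varphi g\,d\mu$ for some bounded strongly measurable $X$-valued function $g$. Compact operators are representable, and $X$ fails the RNP exactly when some operator $L_1(m)\to X$ is not; see \cite{DU}.

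\begin{defn}
$U$ is \emph{$n$-thin} if, for all $f_1,\dots,f_n\in X^*$, the essential range of $(U^*f_1,\dots,U^*f_n)$ in $\R^n$ has $\Hm^{n-1}$-measure zero.

Let $\delta>0$ and $\mu(A)>0$. We say $U$ is \emph{$\delta$-remote on $A$} if for every $k$ there are finitely many $f_{k,1},\dots,f_{k,r_k}\in B_k$ with $\max_iU^*f_{k,i}>\delta$ almost everywhere on $A$.
\end{defn}

\begin{lemma}\label{remote}
$U$ fails to be representable if and only if it is $\delta$-remote on $A$ for some $\delta$ and $A$.
\end{lemma}

\begin{proof}
If $U$ is $\delta$-remote on $A$ and represented by $g$, then $\dist(g(s),F_k)>\delta$ for all $k$ and almost all $s\in A$. This is impossible.

Conversely, let $U$ be non-representable. Let $d_k$ be the supremum of $\{U^*f:f\in B_k\}$ in the lattice $L_\infty(\mu)$. The $d_k$ decrease, and $\dist(U\varphi,F_k)\le\int d_k|\varphi|\,d\mu$. If $d_k\to0$ almost everywhere, Egorov's theorem divides the measure space into countably many pieces on each of which $U$ is compact. Then $U$ would be representable.

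So there are $\delta>0$ and a set $A_0$ of positive measure on which every $d_k$ exceeds $\delta$. Each $d_k$ is the supremum of a countable subfamily. Hence finitely many $f_{k,i}\in B_k$ satisfy $\max_iU^*f_{k,i}>\delta$ on $A_0$, outside a set of measure less than $2^{-k-1}\mu(A_0)$. Remove these sets from $A_0$ to get $A$.
\end{proof}

Suppose now that $U$ is $\delta$-remote on $A$. Write $L_\infty(A)=C(\Omega)$, with $\Omega$ compact. For $\omega\in\Omega$, define $e_\omega\in X^{**}$ by $e_\omega(f)=(U^*f)(\omega)$. For each $k$, partition $A$ into measurable sets $A_{k,i}$ with $U^*f_{k,i}>\delta$ almost everywhere on $A_{k,i}$. These give clopen partitions of $\Omega$, and so a continuous map
\begin{equation}\label{label}
\ell=(\ell_k):\Omega\to\Pi:=\prod_k\{1,\dots,r_k\}
\quad\text{with}\quad e_\omega(f_{k,\ell_k(\omega)})\ge\delta .
\end{equation}

Choose $v_j\to0$ in $X$ with dense linear span, and put
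\[
D=\{0\}\cup\{\pm v_j:j\ge1\},\qquad |f|=\Big(\sum_{j\ge1}5^{-j}f(v_j)^2\Big)^{1/2}.
\]
Then $|\cdot|$ is a weak-* lower semicontinuous inner product norm on $X^*$, and
\begin{equation}\label{half}
2|f|\le\max_{v\in D}f(v).
\end{equation}
The space $\Pi\times D$ is compact, metrizable and totally disconnected, so there is a continuous injection $\Lambda:\Pi\times D\to[0,1]$. For $f\in X^*$ define
\begin{equation}\label{norm}
\tn f=\frac\delta2\|f\|+\max_{(\sigma,\omega,v)}\Big[\sigma\big(e_\omega(f)+f(v)\big)+\Lambda(\ell(\omega),v)\,|f|\Big],
\end{equation}
where $(\sigma,\omega,v)$ ranges over the compact space $\{\pm1\}\times\Omega\times D$.

This is an equivalent norm on $X^*$. To see that it is a dual norm, fix $\sigma$ and $v$, and let $\Lambda_v\in L_\infty(A)$ correspond to $\omega\mapsto\Lambda(\ell(\omega),v)$. The maximum over $\omega$ in \eqref{norm} is the supremum of
\[
\sigma f(U\varphi+v)+|f|\int\varphi\Lambda_v\,d\mu
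\]
over the probability densities $\varphi$ on $A$. So $\tn\cdot$ is weak-* lower semicontinuous. It is therefore dual to an equivalent norm on $X$, which we also write $\tn\cdot$.

\begin{lemma}\label{tie}
Suppose $f\ne0$ attains its norm on $(X,\tn\cdot)$. Then the maximum in \eqref{norm} is achieved at two triples with different values of $\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the set of triples achieving the maximum, and take $x\in X$ with $\tn x=1$ and $f(x)=\tn f$. For $g\in X^*$ we claim that
\begin{equation}\label{der}
g(x)\le\lim_{t\to0+}\frac{\tn{f+tg}-\tn f}{t}
\le\frac\delta2\|g\|+|g|+\max_{(\sigma,\omega,v)\in M}\sigma\big(e_\omega(g)+g(v)\big).
\end{equation}
The first inequality holds because $\tn{f+tg}\ge(f+tg)(x)$. For the second, let $(\sigma_t,\omega_t,v_t)$ achieve the maximum for $f+tg$. The difference quotient is at most
\[
\tfrac\delta2\|g\|+|g|+\sigma_t\big(e_{\omega_t}(g)+g(v_t)\big),
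\]
and every cluster point of these triples as $t\to0+$ lies in $M$.

Suppose $\Lambda$ is constant on $M$. As $\Lambda$ is injective, $\ell(\omega)$ and $v$ are constant on $M$. So is $\sigma$. Indeed, let $(\sigma,\omega,v)\in M$, and compare it with $(\sigma,\omega,v')$, where $v'$ maximizes $\sigma f$ on $D$. By \eqref{half} we get $\sigma f(v)+|f|\ge2|f|$. Thus $\sigma f(v)>0$, and $v$ determines $\sigma$.

Using these common values, put $g_k=-\sigma f_{k,\ell_k(\omega)}$. By \eqref{label} and \eqref{der},
\[
g_k(x)\le\delta/2+|g_k|-\delta+\sigma g_k(v).
\]
But $g_k\in B_k$, so $g_k(x)$, $g_k(v)$ and $|g_k|$ all tend to zero. This gives $0\le-\delta/2$.
\end{proof}

\begin{thm}\label{crit}
Let $X$ be separable and $n\ge2$. Suppose some operator $U:L_1(\mu)\to X$ is $n$-thin and not representable. Then $X$ has an equivalent norm with the properties stated in Theorem \ref{main}.
\end{thm}

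\begin{proof}
By Lemma \ref{remote} we can form the norm \eqref{norm}. Let $V\subset X^*$ be $n$-dimensional. Identify $(V,|\cdot|)$ with $\R^n$ by means of an orthonormal basis $f_1,\dots,f_n$. Let $J$ be the compact set of all pairs
\[
\Big(\sigma\big(e_\omega(f_i)+f_i(v)\big)_{i=1}^n,\ \Lambda(\ell(\omega),v)\Big).
\]
The points $(e_\omega(f_i))_{i=1}^n$ form the essential range of $(U^*f_i)_{i=1}^n$ on $A$. The projection of $J$ is a countable union of congruent copies of this set, so it is $\Hm^{n-1}$-null. By Lemmas \ref{balls} and \ref{tie}, almost no $f\in V$ attains its norm.

Finally, let $H$ be proximinal and of finite codimension. Each $f\in H^\perp$ attains its norm on the finite-dimensional space $X/H$, at a coset which has a representative of the same norm. So every member of $H^\perp$ attains its norm on $X$, and $\dim H^\perp<n$.
\end{proof}

\section{Two examples without $c_0$}

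We now prove Theorem \ref{ex}. The other properties listed there are unaffected by renorming. So by Theorem \ref{crit}, we need only find spaces with those properties and non-representable operators into them which are $2$-thin and $3$-thin respectively.

In both cases $U$ is defined on $L_1(m)$, and there will be functionals $\chi_\alpha\in X^*$ with
\begin{equation}\label{chi}
U^*\chi_\alpha=1_{\Delta_\alpha},\qquad \chi_\alpha\to0\ \text{ weak-* as }|\alpha|\to\infty.
\end{equation}
This shows that $U$ is not representable, since a representing function $g$ would have $\chi_{s|k}(g(s))=1$ for all $k$ and almost all $s$.

\subsection*{The first example}

This space combines features of the tree spaces of James \cite{Ja} and Hagler \cite{Ha}. For a real function $u$ on the finite words, and $k<l$, put
\[
V_{k,l}(u)=\sum_{|\alpha|=k}\max\{|u(\beta)-u(\alpha)|:\ |\beta|=l,\ \beta\text{ extends }\alpha\},
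\]
\[
\|u\|=|u(\emptyset)|+\sup\Big(\sum_iV_{k_i,l_i}(u)^2\Big)^{1/2}.
\]
The supremum is over finite families $k_1<l_1\le k_2<l_2\le\cdots$. Let $Y=\{u:\|u\|<\infty\}$. Its unit ball is pointwise compact, so $Y=X^*$, where $X$ is the closed span in $Y^*$ of the evaluations $u\mapsto u(\alpha)$.

Let $(P_ku)(\beta)$ be $u(\beta|k)$ if $|\beta|>k$, and $u(\beta)$ otherwise. Then $P_k$ is a finite rank projection of norm $1$, and $x\circ P_k\in X$ for every $x\in Y^*$.

The quantity $V_{i,l}(u-P_ku)$ is zero if $l\le k$, equals $V_{i,l}(u)$ if $i\ge k$, and is at most $V_{k,l}(u)$ if $i<k<l$. So $\|u-P_ku\|$ is at most the supremum in the definition of $\|u\|$, restricted to families with $k_1\ge k$. This is at most $\|u\|$. It also tends to zero, since otherwise we could concatenate such families to get $\|u\|=\infty$. Thus $X^*$ is separable, and $X$ does not contain $l^1$.

It follows too that $\hat u(s)=\lim_ku(s|k)$ exists uniformly on $\Delta$, that $\|\hat u\|_\infty\le\|u\|$, and that
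\begin{equation}\label{var}
\sum_{|\alpha|=k}\ \max_{s\in\Delta_\alpha}|\hat u(s)-u(\alpha)|\le\|u-P_ku\|.
\end{equation}
Define $U:L_1(m)\to Y^*$ by $(U\varphi)(u)=\int\hat u\varphi\,dm$. For bounded $\varphi$, \eqref{var} gives $\|U\varphi-(U\varphi)\circ P_k\|\le2^{-k}\|\varphi\|_\infty$. So $U$ maps into $X$, and $U^*u=\hat u$.

By \eqref{var}, the range of any pair $(\hat u_1,\hat u_2)$ can be covered by sets whose diameters have arbitrarily small sum. So $U$ is $2$-thin. The indicator $\chi_\alpha$ of the set of words extending $\alpha$ has norm $1$, and satisfies \eqref{chi}.

It remains to prove the point of continuity property. Call $(u_j)$ a \emph{block sequence} if $u_j$ is in the range of $P_{m_{j+1}}-P_{m_j}$ for some $m_1<m_2<\cdots$.

\begin{lemma}\label{wnull}
A bounded block sequence $(u_j)$ with $\hat u_j\to0$ pointwise is weakly null.
\end{lemma}

\begin{proof}
If not, we may suppose that $x(u_j)\ge1$ for all $j$, where $x\in Y^*$. The $\hat u_j$ are weakly null in $C(\Delta)$. By Mazur's theorem we can choose, one after another, convex combinations $w_j$ of the $u_i$ which form a block sequence for some $(n_j)$ and have $\|\hat w_j\|_\infty\le2^{-n_j-j}$.

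Fix a family $(k_i,l_i)$. If $V_{k_i,l_i}(w_j)\ne0$, there are two possibilities.
\begin{itemize}
\item We may have $k_i\le n_j$ and $l_i\ge n_{j+1}$. Then $V_{k_i,l_i}(w_j)\le2^{k_i}\|\hat w_j\|_\infty\le2^{-j}$. For each $j$ this happens for at most one $i$.
\item Otherwise $k_i$ or $l_i$ lies strictly between $n_j$ and $n_{j+1}$. For each $i$ this happens for at most two $j$.
\end{itemize}
Hence $\|w_1+\dots+w_N\|\le1+(2\sum_{j\le N}\|w_j\|^2)^{1/2}=O(\sqrt N)$. But $x(w_1+\dots+w_N)\ge N$.
\end{proof}

Applied to differences of the $\chi_{s|k}$, the lemma shows that the limit $\hat x(s)=\lim_kx(\chi_{s|k})$ exists for all $x\in Y^*$ and $s\in\Delta$.

\begin{lemma}\label{gdelta}
An element $x\in Y^*$ lies in $X$ if and only if $\hat x=0$.
\end{lemma}

\begin{proof}
Necessity is \eqref{chi}. Suppose that $\hat x=0$ and $\dist(x,X)>\eps>0$. Then $\|x-x\circ P_k\|>\eps$ for all $k$, so there is a block sequence with $\|u_j\|\le1$ and $x(u_j)>\eps$.

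If $s_1,\dots,s_N$ are distinct, \eqref{var} with $k=m_j$ gives $\sum_i|\hat u_j(s_i)|\le1$ for large $j$. Given $\eta>0$, pass to a subsequence whenever this makes $\hat u_j$ converge, at one more point, to a limit of modulus greater than $\eta$. This can be done at most $1/\eta$ times. Afterwards $\limsup_j|\hat u_j(s)|\le\eta$ at every other point. By a diagonal argument we may thus assume that $\hat u_j(s)\to c(s)$ for every $s$, with $\sum_s|c(s)|\le1$.

Put $w_j=\sum_sc(s)\chi_{s|m_{j+1}}$. By dominated convergence, $\hat w_j\to c$ pointwise and $x(w_j)\to\sum_sc(s)\hat x(s)=0$. Lemma \ref{wnull} applies to $u_j-w_j$. So $x(u_j)\to0$, which is a contradiction.
\end{proof}

By Lemma \ref{gdelta}, $B_{X^{**}}\setminus X$ is the union, over $k\ge1$, of the weak-* compact sets
\[
\{x\in B_{X^{**}}:\ \text{for some }s\in\Delta,\ |x(\chi_{s|l})|\ge1/k\text{ for all }l\ge k\}.
\]
So $B_X$ is a $G_\delta$ in the compact metrizable space $B_{X^{**}}$, and is Polish in its weak topology.

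As in \cite{EW}, this gives the point of continuity property. The weak closure of a bounded set is a Baire space, and it is covered by countably many closed balls of any given radius. The unit ball of $c_0$ has no small relatively weakly open subsets, so $X$ does not contain $c_0$. This proves Theorem \ref{ex}(a).

\subsection*{The second example}

Let $v_1$ be the space of sequences with finite norm $|x_0|+\sum_i|x_{i+1}-x_i|$. For $1<p<2$ let $W$ be the real interpolation space $(v_1,l^\infty)_{1-1/p,\,p}$. Pisier and Xu \cite{PX} proved that $W$ has cotype $2$, and type $r$ for every $r<p$; see also \cite[Chapter 12]{Pi2}.

For $i_0<i_1<\cdots$, the map $x\mapsto(x_{i_{j+1}}-x_{i_j})_j$ has norm at most $2$ from $v_1$ to $l^1$ and from $l^\infty$ to $l^\infty$. By interpolation, there is a constant $C$ such that the $p$-variation $\sup(\sum_j|x_{i_{j+1}}-x_{i_j}|^p)^{1/p}$ is at most $C\|x\|_W$. We may take $\|x\|_\infty\le C\|x\|_W$ as well.

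Let $Y$ be the space of locally constant functions on $\Delta$. If $u\in Y$ depends on $k$ coordinates, list its $2^k$ values in order, repeat the last one for ever, and let $\|u\|$ be the $W$-norm of this sequence. The result does not depend on $k$. This is because repeating every term twice, and deleting every second term, are contractions of both $v_1$ and $l^\infty$.

Every finite-dimensional subspace of $Y$ embeds isometrically in $W$. So $Y$ has cotype $2$ and type $r$ for $r<p$. By Pisier's $K$-convexity theorem \cite{Pi1} and the duality of type and cotype, $Y^*$ has type $2$ and cotype $r/(r-1)$. Choose $p$ and $r$ so that this last number is at most $2+\eps$.

Define $U:L_1(m)\to Y^*$ by $(U\varphi)(u)=\int u\varphi\,dm$, and let $X$ be the closure of its range. The functions $\chi_\alpha=1_{\Delta_\alpha}$ are bounded in $Y$ and satisfy \eqref{chi}.

Let $f\in X^*$. By the Hahn--Banach and Goldstine theorems, $U^*f$ is a weak-* limit in $L_\infty(m)$ of functions of $p$-variation at most $C\|f\|$. Averaging over the sets $\Delta_\alpha$, $|\alpha|=k$, does not increase $p$-variation. So each term of the martingale of $U^*f$ has $p$-variation at most $C\|f\|$. Hence so does $U^*f$, on a set of full measure.

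It follows that for $f_1,f_2,f_3\in X^*$, every $t$-separated subset of the essential range of $(U^*f_i)_{i=1}^3$ has $O(t^{-p})$ points as $t\to0$. Since $p<2$, this range is $\Hm^2$-null, and $U$ is $3$-thin. This proves Theorem \ref{ex}(b).

\section{Using the type of $X^{**}/X$.}

From now on $X$, $p$ and $q$ are as in Theorem \ref{main}. Let $\tau$ be the type $p$ constant of $X^{**}/X$, and put $C=2\tau+1$. Take a non-representable $U:L_1(m)\to X$ with $\|U\|\le1$. It need not be thin. We shall make a thin operator from it by passing to a sparse subset of $\Delta$.

Fix a free ultrafilter on $\N$, and put
\[
M_l(s)=U(2^l1_{\Delta_{s|l}})\in B_X,\qquad e(s)=\lim_lM_l(s)\in B_{X^{**}},
\]
the limit being taken in the weak-* topology along the ultrafilter. Each $M_l$ is locally constant. For each $f\in X^*$, the martingale $f(M_l(s))$ converges almost everywhere to $U^*f(s)$. So $e(s)(f)=U^*f(s)$ almost everywhere.

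Type gives estimates on average over the signs. The next lemma gives them for all signs.

\begin{lemma}\label{signs}
Let $N\ge1$. For almost every $s=(s_1,\dots,s_N)\in\Delta^N$ there is a $j$ such that
\begin{equation}\label{good}
\dist\Big(\sum_ia_iM_l(s_i),F_j\Big)\le C\|a\|_p\quad\text{for all }l\ge j\text{ and }a\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\R^N$, let $D_k(\cdot,a)$ be the supremum in $L_\infty(m^N)$ of the functions
\[
s\mapsto\sum_ia_iU^*f(s_i),\qquad f\in B_k.
\]
Let $D(\cdot,a)$ be the decreasing limit of the $D_k(\cdot,a)$.

Fix $a$. We can write $D_k(\cdot,a)$ as a pointwise supremum over a countable set $\Phi_k\subset B_k$. So by \eqref{dist}, $D(s,a)\le\dist(\sum a_ie(s_i),X)$ almost everywhere. The same holds with $a$ replaced by $\eps a=(\eps_ia_i)$, for each choice of signs. The type inequality in $X^{**}/X$ now gives
\begin{equation}\label{avg}
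\E_\eps D(s,\eps a)\le\tau\|a\|_p\quad\text{for almost every }s.
\end{equation}

Let $Q=\Delta_{\alpha_1}\times\dots\times\Delta_{\alpha_N}$ be any box. Let $s$ and $s'$ be independent and uniformly distributed on $Q$. Put
\[
y=\sum_ia_i\,U(1_{\Delta_{\alpha_i}})/m(\Delta_{\alpha_i})\in X.
\]
For $f\in B_k$, the mean of $\sum a_iU^*f(s_i')$ is $f(y)$, and $f(y)\le\dist(y,F_k)$. We may exchange $s_i$ with $s_i'$, for any set of indices $i$, without changing the joint distribution. So the usual symmetrization argument gives
\begin{align*}
\E D_k(s,a)-\dist(y,F_k)&\le\E\sup_{f\in\Phi_k}\sum_ia_i\big(U^*f(s_i)-U^*f(s_i')\big)\\
&=\E\,\E_\eps\sup_{f\in\Phi_k}\sum_i\eps_ia_i\big(U^*f(s_i)-U^*f(s_i')\big)\\
&\le2\,\E\,\E_\eps D_k(s,\eps a).
\end{align*}
Let $k\to\infty$. Since $y\in X$, \eqref{avg} shows that the mean of $D(\cdot,a)$ over $Q$ is at most $2\tau\|a\|_p$. The box was arbitrary, so $D(s,a)\le2\tau\|a\|_p$ almost everywhere.

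By \eqref{dist}, $\dist(\sum a_iM_l(s_i),F_k)$ is at most the mean of $D_k(\cdot,a)$ over $\prod_i\Delta_{s_i|l}$. For almost every $s$, this mean tends to $D_k(s,a)$ as $l\to\infty$.

Apply this to a finite subset of the unit sphere of $l^p_N$ which is $\frac12$-dense in that sphere for the $l^1$ norm. For almost every $s$ we get a $j$ such that the distance in \eqref{good} is at most $2\tau+\frac12$ for all these $a$ and all $l\ge j$. As $\|M_l(s_i)\|\le1$, \eqref{good} follows.
\end{proof}

We shall use Mycielski's theorem \cite{My}, in the following form. \emph{Let $\mu$ be an atomless Borel probability measure on a standard Borel space $A$, and for each $N$ let $G_N\subset A^N$ have full measure. Then there is an uncountable Borel set $P\subset A$ such that, for every $N$, all $N$-tuples of distinct points of $P$ lie in $G_N$.} The original statement is for Lebesgue measure, and a Borel isomorphism gives this one.

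\begin{lemma}\label{tree}
There are a map $z:\Delta\to B_{X^{**}}$, constants $\delta,L>0$, and integers $j_k$ such that the following hold for each $k\ge1$. We write $\osc(f,\alpha)$ for the oscillation of $s\mapsto z(s)(f)$ on $\Delta_\alpha$.
\begin{enumerate}
\item[(i)] $\dist\big(\sum_{|\alpha|=k}a_\alpha z(s_\alpha),F_{j_k}\big)\le C\|a\|_p$ for all scalars $a_\alpha$ and points $s_\alpha\in\Delta_\alpha$.
\item[(ii)] $\big(\sum_{|\alpha|=k}\osc(f,\alpha)^q\big)^{1/q}\le L\|f\|$ for all $f\in X^*$.
\item[(iii)] If $|\alpha|=k$, there is an $f_\alpha\in B_k$ with $z(s)(f_\alpha)\ge\delta$ on $\Delta_\alpha$.
\end{enumerate}
If $X^*$ is separable, we can also arrange that for each $f$ the left side of (ii) tends to zero as $k\to\infty$.
\end{lemma}

\begin{proof}
Take $\delta$, $A$ and $f_{k,i}$ from Lemma \ref{remote}. Let $\Psi\subset B_{X^*}$ be a countable set which norms $X$ and contains all the $f_{k,i}$. If $X^*$ is separable, let $\Psi$ be dense in $B_{X^*}$ as well. Removing a null set, we may assume that $A$ is Borel, and that at every $s\in A$ the sequence $f(M_l(s))$ converges for all $f\in\Psi$, and $\max_ie(s)(f_{k,i})>\delta$ for all $k$.

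By Lemma \ref{signs} and Mycielski's theorem, $A$ contains a Cantor set $P$ in which every tuple of distinct points satisfies \eqref{good} for some $j$. The functions $s\mapsto e(s)(f)$, $f\in\Psi$, are Borel on $P$. So they all have continuous restrictions to one dense $G_\delta$ in $P$. Passing to a smaller Cantor set, we may assume that they are continuous on $P$.

We construct nonempty relatively clopen sets $P_\alpha\subset P$, starting with $P_\emptyset=P$. At stage $k$, first choose two disjoint nonempty clopen sets inside each set of stage $k-1$. The product of these $2^k$ sets is covered by the countably many closed sets on which \eqref{good} holds with a fixed $j$. By Baire's theorem we can shrink the factors $P_\alpha$ so that one value $j=j_k$ serves on the whole product. Distance to $F_{j_k}$ is weak-* lower semicontinuous, so
\begin{equation}\label{one}
\dist\Big(\sum_{|\alpha|=k}a_\alpha e(s_\alpha),F_{j_k}\Big)\le C\|a\|_p\qquad(s_\alpha\in P_\alpha).
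\end{equation}

Next choose a finite set $\Phi\subset\Psi$ which contains the first $k$ members of $\Psi$, and has $\|y\|\le2\max_{f\in\Phi}|f(y)|$ for $y\in F_{j_k}$. By continuity we can shrink each $P_\alpha$ again so that
\begin{itemize}
\item its diameter is at most $2^{-k}$;
\item for $f\in\Phi$, the function $e(s)(f)$ oscillates by at most $4^{-k}$ on it;
\item $e(s)(f_{k,i})>\delta$ throughout $P_\alpha$, for one fixed $i$.
\end{itemize}
This completes stage $k$.

For $s\in\Delta$ let $z(s)$ be the value of $e$ at the unique point of $\bigcap_kP_{s|k}$. Then (i) and (iii) hold. To prove (ii), let $\|a\|_p\le1$ and $s_\alpha,t_\alpha\in\Delta_\alpha$, and put
\[
w=\sum_{|\alpha|=k}a_\alpha\big(z(s_\alpha)-z(t_\alpha)\big).
\]
By \eqref{one} there is a $y\in F_{j_k}$ with $\|w-y\|\le2C$. For $f\in\Phi$ we have $|w(f)|\le1$. So $\|y\|\le2(2C+1)$, and $\|w\|\le6C+2=:L$. Apply any $f\in X^*$, and take the supremum over $a$, $s_\alpha$ and $t_\alpha$. This gives (ii).

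The left sides of (ii) are uniformly bounded seminorms in $f$, and they tend to zero for $f\in\Psi$. If $\Psi$ is dense in $B_{X^*}$, they therefore tend to zero for every $f$.
\end{proof}

When $X^*$ is not separable, $z$ may have weak-* discontinuities. We control them by a theorem of Argyros, Dodos and Kanellopoulos \cite[Theorem 16]{ADK}, of which we need this part. \emph{Let $(h_\alpha)$ be a family indexed by the finite words, which is pointwise relatively compact in the space of Baire class one functions on a Polish space. Then there are a nonempty perfect set $P\subset\Delta$, an infinite set $I\subset\N$, and functions $g^0_s,g^+_s,g^-_s$ $(s\in P)$ with the following properties. First, $h_{s|k}\to g_s^0$ pointwise along $k\in I$. Second, $g^0_{s_j}\to g_s^+$ (respectively $g_s^-$) pointwise whenever $s_j\to s$ in $P$ from the left (respectively the right).}

\begin{lemma}\label{reg}
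There are a nonempty perfect set $P\subset\Delta$ and a map $z:P\to B_{X^{**}}$ which satisfies (i)--(iii), with the $\Delta_\alpha$ replaced by the nonempty sets $P\cap\Delta_\alpha$, and which has one-sided weak-* limits at every point.
\end{lemma}

\begin{proof}
For a closed subspace $X_0\subset X$, the space $X_0^{**}/X_0$ embeds isomorphically in $X^{**}/X$. Since $(l^1)^{**}/l^1$ contains $l^1$, the space $X$ does not contain $l^1$. By the Odell--Rosenthal theorem \cite{OR}, $B_{X^{**}}$ is a pointwise compact set of Baire class one functions on $B_{X^*}$ with its weak-* topology.

Let $z$ be the map from Lemma \ref{tree}, and choose points $t_\alpha\in\Delta_\alpha$. Apply the theorem just quoted to $h_\alpha=z(t_\alpha)$, and take $s\mapsto g_s^0$ as the new map. For every $k$, $g_s^0$ lies in the weak-* closure of $z(\Delta_{s|k})$. Conditions (i)--(iii) pass to these closures.
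\end{proof}

\section{Proof of Theorem \ref{main}}

If $X^*$ is separable, take $z$ from Lemma \ref{tree} and let $P=\Delta$. Otherwise take $z$ and $P$ from Lemma \ref{reg}. Let $\mu$ be an atomless Borel probability measure on $P$. By (ii), each function $s\mapsto z(s)(f)$ has only countably many discontinuities, so it is Borel. We may thus define $U':L_1(\mu)\to X^{**}$ by
\[
(U'\varphi)(f)=\int\varphi(s)\,z(s)(f)\,d\mu(s).
\]

We first check that $U'$ maps into $X$. Let $0\le\varphi\le1$, and put $a_\alpha=\int_{\Delta_\alpha}\varphi\,d\mu$ for $|\alpha|=k$. For $f\in B_{j_k}$, condition (i) gives
\[
(U'\varphi)(f)\le\sum_{a_\alpha>0}a_\alpha\sup_{s\in P\cap\Delta_\alpha}z(s)(f)\le C\|a\|_p\le C\max_{|\alpha|=k}\mu(\Delta_\alpha)^{1/q}.
\]
The right side tends to zero because $\mu$ is atomless. So $U'\varphi\in X$ by \eqref{dist}, and such $\varphi$ span a dense subspace of $L_1(\mu)$. By (iii), $U'$ is $\delta/2$-remote on $P$. So it is not representable.

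We now show that $U'$ is $n$-thin. Write $d=n-1$, fix $f_1,\dots,f_n\in X^*$, and put $T(s)=(z(s)(f_i))_{i=1}^n$. Let $R_\alpha$ be the closure of $T(P\cap\Delta_\alpha)$. Then $R_\alpha=R_{\alpha0}\cup R_{\alpha1}$, and the compact set $R=R_\emptyset$ contains the essential range of $T$. By (ii) there is a constant $K$ such that
\begin{equation}\label{cover}
\sum_{|\alpha|=k}(\diam R_\alpha)^q\le K\qquad(k\ge1).
\end{equation}
If $X^*$ is separable these sums tend to zero, and $\Hm^d(R)=0$ because $d\ge q$.

In the other case $d>q$. Suppose that $\Hm^d(R)>0$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, $R$ carries a nonzero Borel measure $\rho$ with $\rho(E)\le(\diam E)^d$ for all Borel sets $E$. Fix $\eta>0$, and let $G_k$ be the union of those $R_\alpha$ with $|\alpha|=k$ and $\diam R_\alpha\le\eta$. The sets $G_k$ increase, and \eqref{cover} gives $\rho(G_k)\le K\eta^{d-q}$.

Consider a point of $R$ outside every $G_k$. By K\"onig's lemma it lies in $\bigcap_kR_{s|k}$ for some $s\in P$, and then $\diam R_{s|k}>\eta$ for all $k$. By \eqref{cover} there are at most $K\eta^{-q}$ such branches $s$. For each of them $\bigcap_kR_{s|k}$ has at most three points, namely $T(s)$ and the one-sided limits of $T$ at $s$. So $R\setminus\bigcup_kG_k$ is finite, and $\rho(R)\le K\eta^{d-q}$. Letting $\eta\to0$ gives $\rho=0$, which is a contradiction.

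Thus $U'$ is $n$-thin and not representable, and Theorem \ref{crit} completes the proof.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{equiv}.} Theorem \ref{main} shows that each of (b) and (c) implies (a). Suppose (a) holds, and give $X$ any equivalent norm.

Ghoussoub and Maurey \cite{GM1,GM2} proved the following. \emph{If $X$ is separable and has the RNP, there is a separable closed subspace $Y_0\subset X^*$ such that $X$ embeds canonically in $Y_0^*$, and $Y_0^*\setminus X$ is a countable union of weak-* compact convex sets, each at positive distance from $X$.}

Choose $c$ with $\|x\|\le c\|x\|_{Y_0^*}$ on $X$. Enlarge $Y_0$ to a separable closed subspace $Y\subset X^*$ which norms $X$ isometrically, and let $r:Y^*\to Y_0^*$ be restriction. Then $B_{Y^*}\setminus X$ is also a countable union of nonempty weak-* compact convex sets $K_j$ at positive distance from $X$. For these we take the preimages in $B_{Y^*}$ of the sets above, together with the sets
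\[
\{w\in B_{Y^*}:\|r(w-x)\|\le t,\ (w-x)(y)\ge2ct\}.
\]
Here $x$ and $y$ run through countable dense subsets of $X$ and $B_Y$, and $t>0$ is rational. Each of the latter sets is at distance at least $ct/(1+c)$ from $X$. Together they cover those $w\notin X$ with $rw\in rX$.

For $(y_1,\dots,y_n)\in Y^n$ and a unit vector $\nu\in\R^n$, put $y_\nu=\sum\nu_ly_l$. Fix $j$, an index $i\le n$, and a sign $\sigma$. The set of $n$-tuples such that
\begin{equation}\label{open}
\max_{w\in K_j}w(y_\nu)<\|y_\nu\|\quad\text{whenever }\sigma\nu_i\ge n^{-1/2}
\end{equation}
is open. We claim it is dense. Let $0<b<\dist(K_j,X)$, and let a tuple and $\eta>0$ be given. Choose a finite-dimensional $F\subset X$ with $\|y_\nu|_F\|>\|y_\nu\|-\eta bn^{-1/2}$ for all $\nu$. Separating $K_j$ from $F+bB_{Y^*}$, we get a unit vector $y\in Y$ which vanishes on $F$ and is at most $-b$ on $K_j$. Replacing $y_i$ by $y_i+\sigma\eta y$ then gives \eqref{open}.

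By Baire's theorem in $Y^\N$, there is a linearly independent sequence $(y_l)$ satisfying \eqref{open} for all $n,j,i,\sigma$. Every nonzero member of its span achieves its maximum over $B_{Y^*}$ only at points of $B_X$. This proves (c).

Finally, let $T=(y_1,\dots,y_n)$. Every boundary point of the convex body $T(B_{Y^*})\subset\R^n$ lies in $T(B_X)$. So $T(B_X)=T(B_{Y^*})$ is closed, which says that the kernel of $T$ in $X$ is proximinal. This proves (b).\hfill$\Box$

\end{document}
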